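\documentclass[twocolumn,pra,aps]{revtex4}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theo}{Theorem}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\re}{\mathrm{Re}}

\begin{document}

\title{Optimal rapid-purification protocols for optical homodyning with any number of photons}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We obtain rapid-purification protocols for homodyne detection of a cavity mode with any number of photons, at any detection efficiency. We first derive a feedback protocol, in which one always measures the noisiest quadrature, that reduces the average entropy to a given level in a time that is bounded independently of the initial state, Gaussian or not. No measurement of the output light gives a better guarantee. For the linear entropy the best possible guarantee is achieved by a single jump in the local-oscillator phase. When the mode starts maximally mixed with up to $N$ photons, this gives a speed-up that grows as $\ln N$ at every fixed target purity, and we prove that it is asymptotically optimal among all measurements. For $N=1$ the feedback protocol is that of Chiruvelli and Jacobs, which we show to be globally optimal. We also find the best worst-case value of the average time taken to reach a given entropy, and prove that for a maximally mixed qubit a fixed phase minimizes this time.
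\end{abstract}

\maketitle

\section{Introduction}

A continuous measurement purifies a quantum system gradually, and the process can be made faster by adapting the measurement as the results arrive. Such rapid-purification protocols have been studied mainly for measurements of an observable. For a qubit there are two basic ones. That of Jacobs~\cite{Jacobs03} keeps the measurement unbiased with respect to the state, and maximizes the average purity at a given time. That of Wiseman and Ralph~\cite{WR06} keeps the measurement aligned with the state, and minimizes the average time needed to reach a given purity. Both are globally optimal for efficient detection~\cite{WB08}, and much is now known about larger systems~\cite{CJ06,CW11} and inefficient detectors~\cite{Li13,Jiang20,Liu26}.

Homodyne detection of a cavity mode is different, because the measurement removes the photons. Chiruvelli and Jacobs~\cite{CJ08} showed that rapid purification is still possible when the mode contains at most one photon. Their protocol adjusts the local-oscillator phase so that the measured quadrature has zero mean, as in Wiseman's adaptive phase measurement~\cite{Wiseman95}. The purity then evolves deterministically, and the speed-up rises to a finite peak before returning to unity. They obtained this protocol by maximizing the instantaneous rate of purification, and used simulations to compare its average waiting time with that for a fixed phase.

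For more than one photon, the results we know of concern Gaussian states, whose covariance obeys a closed deterministic equation. Doherty {\it et al.}~\cite{Doherty99} found that a position measurement purifies a thermal oscillator in a time independent of its temperature. Recently Sabbagh {\it et al.}~\cite{Sabbagh26} studied the control of the measured quadrature for Gaussian states, including rapid rotation and alignment with the axes of the covariance. The maximally mixed state of a qubit, or of $N+1$ levels, is not Gaussian, and these methods do not apply to it.

Here we remove both the restriction to one photon and the restriction to Gaussian states, and we compare our protocols with {\em all} measurements of the output light. Let $2\gamma$ be the photon decay rate and $\eta$ the detection efficiency. We show that the average linear entropy of every initial state can be reduced to a target value $L$ in the time
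\begin{equation}
 t_*(L)=\frac{1}{2\gamma}\ln\left[1+\frac{2(1-L)}{\eta L}\right],
 \label{tstar}
\end{equation}
and that no measurement guarantees this in a shorter time. For the maximally mixed state with up to $N$ photons, the optimal time approaches $t_*(L)$ as $N\to\infty$, uniformly in $L$. With a fixed phase the time grows as $(\ln N)/(2\gamma)$, so the speed-up is unbounded.

We derive the protocols in Section~\ref{sec2}. In Section~\ref{sec3} we prove their optimality and calculate the speed-up. Section~\ref{sec4} treats the average time to reach a given purity, and Section~\ref{conc} concludes.

\section{Rapid Purification for Many Photons}
\label{sec2}

In the interaction picture the monitored mode obeys the stochastic master equation (SME)~\cite{WM93}
\begin{eqnarray}
 d\rho &=& -\gamma D[a]\rho\,dt \nonumber\\
 &&+\sqrt{2\eta\gamma}\left[(a-\alpha)\rho\,dZ+\rho(a-\alpha)^\dagger dZ^*\right],
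 \label{SME}
\end{eqnarray}
where $D[a]\rho=a^\dagger a\rho+\rho a^\dagger a-2a\rho a^\dagger$, $\alpha=\langle a\rangle$ and $0<\eta\le1$. For a local oscillator with phase $\theta$ the noise is $dZ=e^{i\theta}dW$. It is convenient to allow any complex noise with~\cite{WD01}
\begin{equation}
 |dZ|^2=dt,\qquad dZ^2=u\,dt,\qquad |u|\le1 .
\end{equation}
A single homodyne detector has $u=e^{2i\theta}$. Smaller values of $|u|$ are obtained by dividing the light between two detectors whose phases differ by $\pi/2$, and $u=0$ is heterodyne detection. A {\em protocol} chooses $u$ at each time using the record so far; nothing is applied to the mode itself. Whenever we apply Ito calculus to Eq.~(\ref{SME}), the initial state either has a bounded photon number, so that the equation is finite-dimensional, or is thermal, so that it remains Gaussian.

By time $t>0$ the fractions of the light that remain in the cavity, have been detected, and have been lost are respectively
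\begin{equation}
 \tau=e^{-2\gamma t},\quad q=\eta(1-\tau),\quad f=(1-\eta)(1-\tau).
\end{equation}
We write $\E$ for the average over measurement records, $L=1-\Tr[\rho^2]$ for the linear entropy, and $S=-\Tr[\rho\ln\rho]$ for the von Neumann entropy. The thermal state with mean photon number $x$ is $\omega_x$. Its linear entropy is $2x/(1+2x)$, and its von Neumann entropy is the increasing concave function $g(x)=(x+1)\ln(x+1)-x\ln x$.

Instead of working with the entropies directly, we follow the moments
\begin{equation}
 n=\langle(a-\alpha)^\dagger(a-\alpha)\rangle,\qquad m=\langle(a-\alpha)^2\rangle .
\end{equation}
The first is the mean photon number that would remain if the mean field were displaced away. Thermal states maximize $S$ at a given energy, and $\Tr[\rho^2]\ge2\langle\alpha|\rho|\alpha\rangle-1\ge1-2n$, where $|\alpha\rangle$ is a coherent state. Hence
\begin{equation}
 S\le g(n),\qquad L\le 2n .
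 \label{SLn}
\end{equation}
The SME gives
\begin{equation}
 d\alpha=-\gamma\alpha\,dt+\sqrt{2\eta\gamma}\,(m\,dZ+n\,dZ^*),
\end{equation}
and the drift of $\langle a^\dagger a\rangle$ is $-2\gamma\langle a^\dagger a\rangle$. Since $n=\langle a^\dagger a\rangle-|\alpha|^2$, Ito's rule gives
\begin{equation}
 dn=-2\gamma\left\{n+\eta\left[n^2+|m|^2+2n\,\re(um)\right]\right\}dt+d\mathcal M,
 \label{dn}
\end{equation}
where $\mathcal M$ is a martingale that contains the higher moments.

The decay of $n$ is fastest when $u=m^*/|m|$. The quadrature $ae^{i\theta}+a^\dagger e^{-i\theta}$ has variance $1+2n+2\re(me^{2i\theta})$, so this protocol {\em always measures the noisiest quadrature}. We will need only the weaker condition
\begin{equation}
 \re(um)\ge0 .
 \label{rule}
\end{equation}
This also holds for $u=m^*/(|m|+\epsilon)$ with $\epsilon>0$, which avoids the discontinuity at $m=0$, and for heterodyne detection.

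Under Eq.~(\ref{rule}) we may average Eq.~(\ref{dn}) and use $\E[n^2]\ge\E[n]^2$, a step familiar from stochastic localization~\cite{Eldan13}. This gives the closed inequality
\begin{equation}
 \frac{d}{dt}\E[n]\le-2\gamma\left(\E[n]+\eta\,\E[n]^2\right).
\end{equation}
Thus $\E[n]$ lies below the solution of the corresponding equation with the same initial value $n_0$, which is
\begin{equation}
 \nu(t)=\frac{n_0\tau}{1+qn_0}<\frac{\tau}{q}.
 \label{nu}
\end{equation}
Using Eq.~(\ref{SLn}) and the concavity of $g$, we have the following.

\begin{theo}\label{th1}
Any protocol satisfying Eq.~(\ref{rule}) gives $\E[S]\le g(\nu(t))$ and $\E[L]\le2\nu(t)$ at all times.
\end{theo}

We will see that the bound on $S$ is optimal. The bound on $L$ is optimal to first order in $\nu$, and we now find the exact state-independent bound. It costs nothing to treat every measure of impurity of the form
\begin{equation}
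 F(\rho)=\Tr[\varphi(\rho)],
\end{equation}
with $\varphi$ continuous, concave and non-negative on $[0,1]$, and $\varphi(0)=0$. Both $L$ and $S$ have this form.

The cavity, the detected light and the lost light each occupy a single mode. Their joint state is $U\rho(0)U^\dagger$, where the isometry $U$ acts on coherent states as
\begin{equation}
 U|\xi\rangle=|\sqrt\tau\,\xi\rangle\,|\sqrt q\,\xi\rangle\,|\sqrt f\,\xi\rangle .
 \label{U}
\end{equation}
Suppose that $u$ is chosen in advance so that
\begin{equation}
 B\equiv2\eta\gamma\int_0^te^{-2\gamma t'}u(t')\,dt'=0 .
 \label{B0}
\end{equation}
Appendix~\ref{appA} shows that the protocol then measures the second mode in the basis of coherent states $|\beta\rangle$. The choice $u=0$ does this for all $t$ at once. For a given final time one homodyne detector and {\em one phase jump} suffice: we set $\theta=0$ until the time $t_1$ at which $e^{-2\gamma t_1}=(1+\tau)/2$, and $\theta=\pi/2$ afterwards.

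Now imagine displacing the cavity field by $-\sqrt{\tau/q}\,\beta$ after obtaining the result $\beta$, a feed-forward step like that used in teleportation~\cite{BK98}. This does not change $F$. If the initial state is $|\xi\rangle$, then $\beta-\sqrt q\,\xi$ is a complex Gaussian variable with zero mean and unit variance, and the displaced state is the coherent state with amplitude $-\sqrt{\tau/q}\,(\beta-\sqrt q\,\xi)$. Its average is $\omega_{\tau/q}$, whatever the value of $\xi$. The average displaced state is linear and continuous in $\rho(0)$, and the projectors $|\xi\rangle\langle\xi|$ span a dense set of trace-class operators. The average is therefore $\omega_{\tau/q}$ for {\em every} initial state.

Call the displaced conditional state $\rho'$. The eigenvalues of $\rho'$ majorize its diagonal in the Fock basis $|j\rangle$, so $F(\rho')\le\sum_j\varphi(\langle j|\rho'|j\rangle)$. Applying Jensen's inequality to each term gives our second result.

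\begin{theo}\label{th2}
For every initial state, a predetermined protocol with $B=0$ gives $\E[F]\le F(\omega_{\tau/q})$. In particular
\begin{equation}
 \E[L]\le L_*(t)\equiv\frac{2\tau}{q+2\tau}.
 \label{Lstar}
\end{equation}
\end{theo}

Solving $L_*(t)=L$ for $t$ gives Eq.~(\ref{tstar}).

\section{Optimality of the Protocols}
\label{sec3}

We now allow any measurement of the light that reaches the detector by time $t$. This includes adaptive photon counting, and storing the light to measure it later. The other temporal modes of this light are in the vacuum, so every such measurement is described by a positive-operator-valued measure $M(dy)$ on the second mode in Eq.~(\ref{U}). The unnormalized conditional state of the cavity is
\begin{equation}
 \mathcal I_{dy}(\rho(0))=\Tr_{2,3}[M(dy)\,U\rho(0)U^\dagger].
\end{equation}

Consider first the thermal initial state $\omega_{n_0}$. Here we use the reduction by which Pirandola {\it et al.}\ evaluated the discord of Gaussian states~\cite{Pirandola14}. Expanding $\omega_{n_0}$ in coherent states, the conditional state for an element $M$ is
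\begin{equation}
 \int\frac{d^2\xi}{\pi n_0}\,e^{-|\xi|^2/n_0}\langle\sqrt q\,\xi|M|\sqrt q\,\xi\rangle\,|\sqrt\tau\,\xi\rangle\langle\sqrt\tau\,\xi| .
\end{equation}
Set $\lambda^2=q+1/n_0$ and $K=(\sqrt q/\lambda)^{a^\dagger a}$, so that $K|\lambda\xi\rangle=e^{-|\xi|^2/(2n_0)}|\sqrt q\,\xi\rangle$. With $\beta=\lambda\xi$, the integral is proportional to $\Psi(KMK)$, where
\begin{equation}
 \Psi(\sigma)=\int\frac{d^2\beta}{\pi}\langle\beta|\sigma|\beta\rangle\,|\sqrt\nu\,\beta\rangle\langle\sqrt\nu\,\beta| ,
\end{equation}
and $\nu=\tau/\lambda^2$ is precisely the function in Eq.~(\ref{nu}). The operator $KMK$ has finite trace. Every conditional state is thus $\Psi(\sigma)$ for some state $\sigma$. (For continuous outcomes $\sigma$ is the density of $KM(dy)K$ with respect to its trace.)

The map $\Psi$ is a phase-insensitive Gaussian channel that takes the vacuum to $\omega_\nu$. Mari, Giovannetti and Holevo proved that for any such channel the output for a coherent input majorizes the output for every other input (Proposition~1 of Ref.~\cite{Mari14}). Hence $\omega_\nu$ majorizes every conditional state, and with probability one
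\begin{equation}
 F(\rho(t))\ge F(\omega_{\nu(t)}) .
 \label{thermal}
\end{equation}
This shows that Theorem~\ref{th1} is sharp for $S$. As $n_0\to\infty$ we have $\nu\to\tau/q$, and Fatou's lemma shows that Theorem~\ref{th2} is sharp as well.

\begin{theo}\label{th3}
For every $t>0$ and $\eta$, and every $F$,
\begin{equation}
 \min_{M}\ \sup_{\rho(0)}\ \E[F(\rho(t))]=F(\omega_{\tau/q}),
\end{equation}
and the minimum is attained with one phase jump. For each $n_0$, no measurement guarantees a smaller value of $\E[S]$ than the value $g(\nu(t))$ in Theorem~\ref{th1}.
\end{theo}

The natural generalization of the problem in Ref.~\cite{CJ08} starts from the maximally mixed state with at most $N$ photons,
\begin{equation}
 \rho_N=\frac{1}{N+1}\sum_{j=0}^N|j\rangle\langle j| .
\end{equation}
The argument above does not apply to it, and one might hope that a measurement could exploit the cutoff. In Appendix~\ref{appB} we show that the gain from doing so vanishes for large $N$, uniformly in time.

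\begin{theo}\label{th4}
Let $\rho(0)=\rho_N$ with $N\ge2$, and let $\epsilon_N=(5/\eta)(2\ln N/N)^{1/3}$. Then for all $t>0$
\begin{equation}
 (1-\epsilon_N)L_*(t)\le\inf_M\E[L]\le L_*(t).
\end{equation}
\end{theo}

Since $d\ln L_*/dt=-2\gamma\eta/(q+2\tau)\le-\gamma\eta$, it follows that when $\epsilon_N<1$ no measurement reaches any target $L$ before the time
\begin{equation}
 t_*(L)-\frac{1}{\gamma\eta}\ln\frac{1}{1-\epsilon_N}.
\end{equation}

To obtain the speed-up we need the time $t_{\rm m}$ at which $\E[L]$ reaches the target when the phase is fixed. For the initial state $\omega_N$, the largest eigenvalue of the conditional state is then at most $\sqrt{2/(N\tau)}$ (Appendix~\ref{appA}). Comparing diagonal elements shows that $\rho_N\le(1+1/N)^N\omega_N\le e\,\omega_N$, and the same inequality holds between the unnormalized conditional states. The purity of a state is at most its largest eigenvalue, so for $\rho_N$ we have $1-\E[L]\le e\sqrt{2/(N\tau)}$. In the other direction, Eq.~(\ref{SLn}) gives $\E[L]\le2\E[\langle a^\dagger a\rangle]=N\tau$. Therefore
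\begin{equation}
 \ln\frac{N(1-L)^2}{2e^2}\le2\gamma t_{\rm m}\le\ln\frac NL .
 \label{tm}
\end{equation}
For a fixed target $L$ and large $N$, the speed-up $s=t_{\rm m}/t_*$ is thus
\begin{equation}
 s=\frac{\ln N+O(1)}{\ln[1+2(1-L)/(\eta L)]},
 \label{speedup}
\end{equation}
and by Theorem~\ref{th4} no measurement improves on the leading term. The speed-up is larger still in the early stages of purification. For $N>49$ and the target purity $1-L=7/\sqrt N$, Eq.~(\ref{tm}) gives $2\gamma t_{\rm m}>1$, so that $s\ge\eta(\sqrt N-7)/14$.

Finally we return to the qubit, for which the optimum can be found exactly for each initial state. Let $p=\langle1|\rho(0)|1\rangle$. For an element $M=|\phi\rangle\langle\phi|$, Eq.~(\ref{U}) gives the conditional state
\begin{equation}
 K_\phi\left[\rho(0)+fa\rho(0)a^\dagger\right]K_\phi^\dagger,
\end{equation}
where $K_\phi=\tau^{a^\dagger a/2}(\phi_0^*+\sqrt q\,\phi_1^*a)$ and $\phi_j=\langle j|\phi\rangle$. Its determinant is $|\phi_0|^4L_{\rm fb}/2$, with
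\begin{equation}
 L_{\rm fb}(t)=2\tau\left[\det\rho(0)+fp^2\right].
 \label{Lfb}
\end{equation}
The square root of the determinant is superadditive on positive $2\times2$ matrices, so for a general element it is at least $\langle0|M|0\rangle\sqrt{L_{\rm fb}/2}$. For a qubit $L=2\det\rho$, and summing over the outcomes gives $\E[\sqrt L]\ge\sqrt{L_{\rm fb}}$. This argument is of the kind used for the average concurrence of quantum trajectories~\cite{VS10,GV14}, and for non-dissipative measurements in Ref.~\cite{Liu26}.

For a qubit $m=-\alpha^2$, so the noisiest quadrature is the one with zero mean. Our protocol is then exactly that of Ref.~\cite{CJ08}, and it gives $L=L_{\rm fb}$ on every trajectory (Appendix~\ref{appA}). Jensen's inequality now gives the following.

\begin{theo}\label{th5}
For any initial state of an optical qubit, and any $\eta$ and $t$, measuring the noisiest quadrature minimizes $\E[L]$ over all measurements. It also minimizes the average of every increasing convex function of $\sqrt L$.
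\end{theo}

In particular the speed-up found in Ref.~\cite{CJ08} cannot be increased without adding photons or acting on the mode. Its return to unity as $L\to0$ is also unavoidable for any fixed $N$. Since $\rho_N\ge2\rho_1/(N+1)$, Eq.~(\ref{var}) below and Theorem~\ref{th5} give $\E[L]\ge\tau/(N+1)$ for every measurement, while a fixed phase already gives $\E[L]\le N\tau$.

\section{Optimal Analogues of the Wiseman-Ralph Protocol}
\label{sec4}

We now wish to minimize the average of the time $T$ at which the entropy first reaches a target value. We write the target for $S$ as $g(n_{\rm f})$, with $0<n_{\rm f}<n_0$, and define
\begin{equation}
 h(x)=\frac{1}{2\gamma}\ln\frac{x}{1+\eta x}.
\end{equation}
The derivative $h'(x)=1/[2\gamma x(1+\eta x)]$ is positive and decreasing. Under Eq.~(\ref{rule}), Ito's rule and Eq.~(\ref{dn}) therefore show that the drift of $h(n)$ is at most $-1$.

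Let $T'$ be the first time at which $n=n_{\rm f}$, so that $T\le T'$ by Eq.~(\ref{SLn}). Stopping at $\min(T',t)$ and taking the average gives $\E[\min(T',t)]\le h(n_0)-h(n_{\rm f})$. We then let $t\to\infty$.

On the other hand, $h(n_0)-h(n_{\rm f})$ is exactly the time at which $\nu(t)=n_{\rm f}$. For a thermal initial state, and any causal measurement whose conditional state is right-continuous in time, the majorization behind Eq.~(\ref{thermal}) holds with probability one at all times simultaneously. No trajectory can then reach the target earlier.

\begin{theo}\label{th6}
Any protocol satisfying Eq.~(\ref{rule}) reaches the entropy $g(n_{\rm f})$ in an average time
\begin{equation}
 \E[T]\le\frac{1}{2\gamma}\ln\frac{n_0(1+\eta n_{\rm f})}{n_{\rm f}(1+\eta n_0)} .
\end{equation}
For the initial state $\omega_{n_0}$, no measurement of the above kind gives a smaller value.
\end{theo}

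For a target $L$ on the linear entropy, we set $n_{\rm f}=L/2$ and obtain $2\gamma\E[T]\le\ln[1+2/(\eta L)]$ for any $n_0$. This exceeds the worst-case lower bound $2\gamma t_*(L)$ by at most $-\ln(1-L)$, which vanishes at high purity.

In the worst case, then, the same protocols serve both goals of rapid purification. For the maximally mixed qubit the two goals conflict. The simulations of Ref.~\cite{CJ08} showed that a fixed phase gives a smaller $\E[T]$ than the deterministic protocol, but did not determine whether some other choice of phase does better.

To settle this we use the solution in Appendix~\ref{appA}. It gives $L(t)=L_{\rm fb}(t)/\Lambda^2$, where
\begin{equation}
 \Lambda=1+\tfrac12\left(|R|^2-q\right)>\tfrac12
 \label{Lambda}
\end{equation}
and $R$ is a weighted integral of the record. The quantity $\Lambda$ is the likelihood of the record relative to a reference distribution, under which $\Lambda$ is a martingale. We write $\E_0$ for the reference average.

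A target $L<1/2$ is reached when $\Lambda$ meets the boundary $b(t)=\sqrt{L_{\rm fb}(t)/L}$. From Eq.~(\ref{Lfb}), $L_{\rm fb}=\tau[2-\eta-(1-\eta)\tau]/2$, which decreases strictly to zero. Hence $T$ is bounded. Moreover
\begin{equation}
 \frac{1}{b(t)}\propto e^{\gamma t}\left[1-\frac{1-\eta}{2-\eta}\,e^{-2\gamma t}\right]^{-1/2}
\end{equation}
is convex, since its binomial series is a sum of exponentials with non-negative coefficients. Its inverse function $k$ is therefore concave, and so is $\Phi(x)=x\,k(1/x)$. Since $T=k(1/\Lambda(T))$,
\begin{equation}
 \E[T]=\E_0[\Lambda(T)\,T]=\E_0[\Phi(\Lambda(T))].
 \label{ET}
\end{equation}
Jensen's inequality gives $\E[T]\le\Phi(1)$, which is the time taken by the deterministic protocol. To make $\E[T]$ small we must instead spread out $\Lambda(T)$ as much as possible. In Appendix~\ref{appC} we prove that a fixed phase does this.

\begin{theo}\label{th7}
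Let $\rho(0)=\rho_1$. For every $\eta$ and every target $0<L<1/2$, a fixed phase minimizes $\E[T]$ over all protocols $u$, and the deterministic protocol maximizes it.
\end{theo}

\section{Conclusion}
\label{conc}

We have shown that control of the local oscillator alone purifies any state of a cavity mode in a time that does not grow with its energy. We have found the shortest such time exactly, for all detection efficiencies and among all measurements of the output light. For the maximally mixed state with up to $N$ photons the resulting speed-up is unbounded, and is asymptotically optimal. Measuring the noisiest quadrature extends the protocol of Chiruvelli and Jacobs to many photons. It gives the best possible guarantee on the von Neumann entropy, and on the average time to reach a given value of it.

For thermal states, and for the average linear entropy of a qubit, our protocols are optimal for the given initial state. For a general state with two or more photons we have established optimality only in the worst case, or asymptotically for $\rho_N$, and the exact optimum for such a state remains open. We have also not considered feedback that applies unitary operations to the mode.

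\appendix

\section{Solving the SME for an adaptive phase}
\label{appA}

We use linear quantum trajectories~\cite{Wiseman96}. The complex record is $dY=dZ+\sqrt{2\eta\gamma}\,(\alpha^*+u\alpha)dt$. Under the reference distribution $Y$ is a martingale with $|dY|^2=dt$ and $dY^2=u\,dt$. The unnormalized state obeys
\begin{equation}
 d\tilde\rho=-\gamma D[a]\tilde\rho\,dt+\sqrt{2\eta\gamma}\,(a\tilde\rho\,dY+\tilde\rho a^\dagger dY^*),
 \label{lin}
\end{equation}
and $\Lambda=\Tr[\tilde\rho]$ is the likelihood of the record. Put $\tilde\rho=\tau^{a^\dagger a/2}\sigma\,\tau^{a^\dagger a/2}$ and $dR=\sqrt{2\eta\gamma\tau}\,dY$, with $R(0)=0$. Then $|dR|^2=dq$ and $dR^2=dB$, where $B$ is the integral in Eq.~(\ref{B0}), and
\begin{equation}
 d\sigma=2\gamma\tau\,a\sigma a^\dagger dt+a\sigma\,dR+\sigma a^\dagger dR^* .
\end{equation}
Left multiplication by $a$ commutes with right multiplication by $a^\dagger$, so the solution is an ordinary stochastic exponential. This gives
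\begin{eqnarray}
 \tilde\rho&=&V\Big[\sum_{j\ge0}\frac{f^j}{j!}\,a^j\rho(0)a^{\dagger j}\Big]V^\dagger, \nonumber\\
 V&=&\tau^{a^\dagger a/2}\,e^{Ra-Ba^2/2}.
 \label{sol}
\end{eqnarray}
For a coherent initial state $|\xi\rangle$ it becomes
\begin{equation}
 \tilde\rho=e^{2\re(R\xi)-\re(B\xi^2)-q|\xi|^2}\,|\sqrt\tau\,\xi\rangle\langle\sqrt\tau\,\xi| .
 \label{coh}
\end{equation}

If $u$ is predetermined and $B=0$, the reference density of $R$ is $e^{-|R|^2/q}/(\pi q)$. The true density of $\beta=R^*/\sqrt q$ is then $|\langle\beta|\sqrt q\,\xi\rangle|^2/\pi$. The protocol thus agrees with a coherent-state measurement of the second mode for all coherent inputs, and by linearity for all inputs.

If $u=1$, then $R$ is real, $B=q$, and the exponent in Eq.~(\ref{coh}) is $2R\,\re\,\xi-2q(\re\,\xi)^2$. Averaging over the Gaussian distribution of $\xi$ for $\omega_N$ gives a Gaussian conditional state with principal quadrature variances
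\begin{equation}
 v_1=1+\frac{2N\tau}{1+2qN},\qquad v_2=1+2N\tau .
\end{equation}
Its largest eigenvalue is $2/(1+\sqrt{v_1v_2})\le\sqrt{2/(N\tau)}$.

For a qubit $\det V=\sqrt\tau$, so Eq.~(\ref{sol}) gives $2\det\tilde\rho=L_{\rm fb}$ and $L=L_{\rm fb}/\Lambda^2$ for every protocol. For $\rho(0)=\rho_1$ the trace is Eq.~(\ref{Lambda}). From Eq.~(\ref{lin}), $d\Lambda=2\sqrt{2\eta\gamma}\,\Lambda\,\re(\alpha\,dY)$. This vanishes when $u=-\alpha^*/\alpha$, so the noisiest-quadrature protocol has $\Lambda=1$ and $L=L_{\rm fb}$. (When $\alpha(0)=0$ the initial phase is undefined, and the protocol is the solution with $|R|^2=q$ and a uniformly distributed phase for $R$.)

\section{Bounding the linear entropy for the maximally mixed state}
\label{appB}

The upper bound in Theorem~\ref{th4} is Theorem~\ref{th2}. For the lower bound we compare $\rho_N$ with a mixture of displaced thermal states. The error in this comparison must be proportional to $\tau$ if the bound is to hold at long times.

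For a state $\chi$ define $G(\chi)=1-2\chi+\Tr[\chi^2]$. For a unit vector $\psi$,
\begin{equation}
 \langle\psi|G(\chi)|\psi\rangle=\big\|\chi-|\psi\rangle\langle\psi|\big\|_2^2 ,
\end{equation}
where $\|\cdot\|_2$ is the Hilbert-Schmidt norm, so $G\ge0$. Any state $\sigma$ satisfies $\|\sigma-|0\rangle\langle0|\|_2^2\le2\Tr[a^\dagger a\sigma]$, and the triangle inequality then gives
\begin{equation}
 G(\chi)\le4\Tr[a^\dagger a\chi]+4a^\dagger a .
 \label{Gbound}
\end{equation}
Also $\Tr[\sigma G(\chi)]=L(\sigma)+\|\chi-\sigma\|_2^2$. For any measurement and initial state we therefore have
\begin{equation}
 \E[L]=\min_{\{\chi_y\}}\int\Tr[\mathcal I_{dy}(\rho(0))\,G(\chi_y)],
 \label{var}
\end{equation}
and the minimum is attained by the conditional states.

Fix a measurement, and let $\chi_y$ be its conditional states for $\rho_N$. (We take $\chi_y$ to be the vacuum on outcomes that do not occur for $\rho_N$.) Write $C(\rho)=\int\Tr[\mathcal I_{dy}(\rho)G(\chi_y)]$. This functional is linear and positive, and $C(\rho_N)$ is the quantity we wish to bound.

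Equation~(\ref{U}) implies $a\,\mathcal I_{dy}(\rho)a^\dagger=\tau\,\mathcal I_{dy}(a\rho a^\dagger)$. Since $a\rho_Na^\dagger\le N\rho_N$, we obtain $\Tr[a^\dagger a\chi_y]\le N\tau$. If $\rho_>$ is a positive operator supported on photon numbers above $N$, Eq.~(\ref{Gbound}) now gives
\begin{eqnarray}
 C(\rho_>)&\le&4N\tau\Tr[\rho_>]+4\tau\Tr[a^\dagger a\rho_>]\nonumber\\
 &\le&8\tau\Tr[a^\dagger a\rho_>].
 \label{Ctail}
\end{eqnarray}

Set $\delta=(2\ln N/N)^{1/3}$. We may assume $5\delta<\eta$, since otherwise there is nothing to prove. This forces $N>170$, and hence $17/N\le\delta$. Let $\bar\rho$ be the state $\omega_{1/\delta}$ displaced by an amplitude $\beta$ that is uniformly distributed on the disc
\begin{equation}
 |\beta|^2\le N'\equiv(1-3\delta)N .
\end{equation}
Displacing the initial state is equivalent to displacing the measurement and the final state, so Eq.~(\ref{thermal}) holds for each displaced thermal state. With Eq.~(\ref{var}) and $q+2\tau\ge\eta$, this gives
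\begin{equation}
 C(\bar\rho)\ge\frac{2\tau}{q+\delta+2\tau}\ge\left(1-\frac\delta\eta\right)L_* .
 \label{Cbar}
\end{equation}

The state $\bar\rho$ is invariant under phase shifts, so it is diagonal in the Fock basis, with elements $p_j$. Integrating any displaced state over the whole plane with the measure $d^2\beta/\pi$ gives the identity, so $p_j\le1/N'$. Thus
\begin{equation}
 \bar\rho\le\frac{N+1}{N'}\,\rho_N+\rho_>,\qquad\rho_>=\sum_{j>N}p_j|j\rangle\langle j| .
 \label{dom}
\end{equation}

To bound the tail, put $z=1+\delta^2$. For $\omega_{1/\delta}$ displaced by $\beta$, a Gaussian integral gives
\begin{equation}
 \langle z^{a^\dagger a}\rangle=\frac{e^{\delta^2|\beta|^2/(1-\delta)}}{1-\delta}\le2e^{N\delta^2(1-2\delta)} .
\end{equation}
We have $\ln z\ge\delta^2-\delta^3$. This implies $N\ln z\ge1$, so that $jz^{-j}$ is decreasing for $j\ge N$. Therefore
\begin{equation}
 \sum_{j>N}jp_j\le Nz^{-N}\sum_jz^jp_j\le2Ne^{-N\delta^3}=\frac2N .
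\end{equation}
We now combine this with Eqs.~(\ref{Ctail}), (\ref{Cbar}) and (\ref{dom}), and use $\tau\le L_*$, to obtain
\begin{eqnarray}
 C(\rho_N)&\ge&\frac{N'}{N+1}\left(1-\frac\delta\eta-\frac{16}{N}\right)L_*\nonumber\\
 &\ge&\left(1-3\delta-\frac\delta\eta-\frac{17}{N}\right)L_* .
\end{eqnarray}
The last expression is at least $(1-5\delta/\eta)L_*$, which proves Theorem~\ref{th4}.

\section{Comparing protocols by a change of time}
\label{appC}

Here we show that a fixed phase minimizes Eq.~(\ref{ET}). The method is a variant of Hajek's comparison of diffusions~\cite{Hajek85}, adapted to a moving boundary. We work under the reference distribution and use $q$ as the clock, so that $b$ is a decreasing function of $q$.

The process $X=|R|^2-q$ is a continuous martingale, and $\Lambda=1+X/2$. Its quadratic variation $A(q)$ satisfies
\begin{equation}
 \frac{dA}{dq}=2|R|^2+2\re(uR^{*2})\le4(X+q),
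 \label{dA}
\end{equation}
with equality for a fixed phase. By the Dambis-Dubins-Schwarz theorem~\cite{RY99}, $X(q)=w(A(q))$, where $w$ is a Brownian motion on a possibly enlarged probability space. The value $A_T$ of $A$ at the time $T$ is a stopping time for the time-changed filtration.

For a fixed phase $\theta$, $e^{-i\theta}R$ is a real Brownian motion in $q$, which we may continue to all $q\ge0$. Then $dA/dq=4|R|^2>0$ almost everywhere, so $A(q)$ has an absolutely continuous inverse $\hat q(A)$. This satisfies $w+\hat q>0$ almost everywhere, and
\begin{equation}
 \hat q(A)=\int_0^A\frac{dA'}{4[w(A')+\hat q(A')]} .
 \label{qhat}
\end{equation}
A solution of Eq.~(\ref{qhat}) therefore exists for almost every Brownian path $w$.

Fix such a path and solution. Let $A(q)$ be any non-decreasing absolutely continuous function with $A(0)=0$ and $dA/dq\le4[w(A)+q]$. We claim that
\begin{equation}
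 \hat q(A(q))\le q .
 \label{comp}
\end{equation}
If not, there is an interval $(q_0,q_1]$ on which $\hat q(A(q))>q$, with equality at $q_0$. Changing variables in Eq.~(\ref{qhat}) then gives
\begin{eqnarray}
 \hat q(A(q_1))-q_0&=&\int_{q_0}^{q_1}\frac{(dA/dq)\,dq}{4[w(A(q))+\hat q(A(q))]}\nonumber\\
 &\le&q_1-q_0 ,
\end{eqnarray}
which is a contradiction. Applying Eq.~(\ref{comp}) to the inverse of a second solution shows that the solution of Eq.~(\ref{qhat}) is unique on every initial interval. Thus $\hat q$ is a non-anticipating functional of $w$.

Now take any protocol, and construct $\hat q$ from its Brownian motion $w$. Let $\hat A$ be the first value of $A$ at which
\begin{equation}
 1+w(A)/2=b(\hat q(A)).
\end{equation}
By uniqueness, $1+w(\hat A)/2$ has the same distribution as $\Lambda(T)$ has for a fixed phase. Before the given protocol reaches its target, Eqs.~(\ref{dA}) and (\ref{comp}) give
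\begin{equation}
 1+w(A(q))/2<b(q)\le b(\hat q(A(q))),
\end{equation}
and hence $A_T\le\hat A$.

Up to $\hat A$ the quantity $1+w/2$ lies between $1/2$ and $b(0)$. By optional stopping, the conditional mean of $w(\hat A)$ given the history up to $A_T$ is therefore $w(A_T)$. Since $\Phi$ is concave,
\begin{equation}
 \E_0[\Phi(1+w(\hat A)/2)]\le\E_0[\Phi(1+w(A_T)/2)] .
\end{equation}
By Eq.~(\ref{ET}) the left side is $\E[T]$ for a fixed phase, and the right side is $\E[T]$ for the given protocol. This completes the proof of Theorem~\ref{th7}.

\end{document}
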